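\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ovl}{\overline}
\newcommand{\MPl}{M_{\mathrm{Pl}}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\mDM}{m_{\mathrm{DM}}}
\newcommand{\hc}{\mathrm{h.c.}}

\title{Chiral $SU(7)$ Completion of Composite Asymmetric Dark Matter
without Tuned Mass Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grand unification in the dark sector can explain the tiny kinetic mixing that
composite asymmetric dark matter needs. The existing completions of this kind
keep the dark quarks and the dark Higgs boson light by cancellations among
masses of order $10^{10}\GeV$. In this paper, we give a completion that needs
no such cancellation. The dark gauge group is $SU(7)$, with fermions in
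$\mathbf{35}+2\times\ovl{\mathbf 7}$. We prove that, on an open set of
renormalizable couplings, it breaks to $SU(3)_D\times U(1)_D$ and leaves two
massless flavors of chiral dark quarks, with no light dark lepton or scalar.
Dark confinement then generates the masses of dark matter, the dark pion and
the dark photon. The embedding is unique among $SU(N\le7)$ models with
antisymmetric tensor fermions and the standard color embedding. The heavy
gauge bosons mediate the $B-L$ portal, and a selection rule suppresses the
washout operators. We estimate $m_{\gamma'}\simeq0.012\,\mDM$ and
$m_{\pi'}\simeq0.07\,\mDM$. A benchmark with $\mDM\simeq42\GeV$ is allowed for
a kinetic mixing between about $2\times10^{-10}$ and $10^{-9}$, and direct
detection is now reaching this range.
\end{abstract}

\section{Introduction}

Dark matter (DM) is long-lived, and its mass density is about five times that
of baryons. Both facts are easy to understand if DM is the baryon of a
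confining dark gauge theory and shares an asymmetry with visible matter (see
Refs.~\cite{KLZ,reviews} for the framework). In such composite asymmetric dark
matter (ADM) models, an accidental symmetry protects the dark baryon.
Dimensional transmutation sets its mass, and the strong interaction removes its
symmetric component.

The interaction that shares the asymmetry also heats the dark sector, whose
entropy must later return to the Standard Model (SM) plasma~\cite{Blennow}.
A dark photon can carry it back through kinetic mixing~\cite{Holdom}. A
sub-GeV mass and a mixing $\epsilon\sim10^{-9}$ are suitable~\cite{IKKN}.

Ibe, Kamada, Kobayashi, Kuwahara and Nakano explained the size of $\epsilon$
by embedding dark color and the dark $U(1)$ in a grand unified theory (GUT)
based on $SU(4)$~\cite{source}. Their model also generates the $B-L$ portal
operators, but its spectrum has to be adjusted. The dark Higgs boson must lie
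ten orders of magnitude below its colored partner. The dark down quark must be
light while its lepton partner is heavy, since otherwise DM decays. The dark up
quark is in a real representation, so its small mass is a further input. The
supersymmetric and mirrored versions~\cite{source,mirror} protect these choices
from radiative corrections, and Ref.~\cite{mirror} leaves the origin of the
small quark masses as an open problem.

A different line of work generates the light scales dynamically. Harigaya and
Nomura observed that a chiral $U(1)$ forbids the dark quark masses and is
itself broken by the quark condensate~\cite{HN} (see also Ref.~\cite{chiral}).
Ibe, Kobayashi and Watanabe applied this mechanism to composite
ADM~\cite{IKW}, and its signals were studied in Ref.~\cite{multi}. In that
model the $U(1)$ is not unified, so its charges, its coupling and $\epsilon$
are inputs. Its portal also requires a third, vector-like flavor with a small
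mass. Other unified constructions relate dark color to visible
color~\cite{MZ,Chung} or produce a massless dark photon~\cite{KYY}. To our
knowledge, none of them yields this chiral dark sector.

In this paper, we show that the chiral dark sector is exactly the part of an
$SU(7)$ theory that survives symmetry breaking. The guiding idea is Georgi's:
fermions that are vector-like under the unbroken group become
heavy~\cite{Georgi}. Related uses of unusual embeddings appear in
Refs.~\cite{dGH,Fonseca}. The resulting model keeps the explanation of
$\epsilon$ given in Ref.~\cite{source} and removes all three adjustments. It
also dispenses with the light third flavor of Ref.~\cite{IKW}, and it fixes the
dark charges and relates the dark gauge couplings. Our statements on the
embedding, the tree-level vacuum, the spectrum and the selection rule are
exact. The cosmological rates and the hadron masses are estimates.

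In Section~\ref{sec:review} we recall the chiral ADM model. In
Section~\ref{sec:model} we construct its $SU(7)$ completion and discuss the
two portals and the phenomenology. Section~\ref{sec:unique} proves the
uniqueness of the embedding, and Section~\ref{sec:concl} concludes.

\section{Chiral Composite ADM Model}\label{sec:review}

We first summarize the low-energy theory of Refs.~\cite{HN,IKW}. The gauge
group is $SU(3)_D\times U(1)_D$, and the left-handed dark quarks are
\begin{equation}\label{eq:light}
U':\mathbf 3_{\kappa_L}\,,\quad D':\mathbf 3_{-\kappa_L}\,,\quad
\ovl U':\ovl{\mathbf 3}_{-\kappa_R}\,,\quad
\ovl D':\ovl{\mathbf 3}_{\kappa_R}\,,\qquad \kappa_L>\kappa_R>0\,.
\end{equation}
No mass term is gauge invariant. We assume throughout that $SU(3)_D$ confines
and breaks chiral symmetry as QCD does.

This content is forced if the light dark fermions are $N_f$ flavors of fully
chiral quarks and there is no massless boson. Gauging $U(1)_D$ preserves the
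Cartan subgroup of $SU(N_f)_L\times SU(N_f)_R$. The condensate breaks at least
$N_f-1$ of its generators, and the dark photon absorbs only one
Nambu--Goldstone boson, so $N_f\le2$. For $N_f=1$, anomaly cancellation makes
the quark vector-like. For $N_f=2$, the four charges have vanishing sum and
vanishing sum of cubes, so they form two opposite pairs. Chirality then gives
Eq.~\eqref{eq:light}, up to conjugation. The case $\kappa_R=0$ is excluded
because it leaves an exact $SU(2)_R$ and massless pions.

The condensate aligns along $U'\ovl U'+D'\ovl D'$ and breaks $U(1)_D$. The
dark photon absorbs the neutral pion. The charged pions acquire a mass from
dark photon exchange, in the same way as the visible pions are
split~\cite{DGMLY}. Rescaling the observed splitting, we have
\begin{equation}\label{eq:masses}
m_{\gamma'}=(\kappa_L-\kappa_R)\,e_Df'\,,\qquad
m_{\pi'}^2\simeq\frac{4\kappa_L\kappa_Re_D^2}{e^2}\,\frac{f'^2}{f^2}\,
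(m_{\pi^\pm}^2-m_{\pi^0}^2)\,.
\end{equation}
Here $e_D$ is the $U(1)_D$ coupling, $f\simeq92$~MeV, and
$f'\simeq f\,\mDM/m_N$ is the dark pion decay constant.

DM consists of the degenerate nucleons $p'\sim U'U'D'$ and $n'\sim U'D'D'$.
Their vector charges are $\pm(\kappa_L+\kappa_R)/2$. Let $A_{\rm SM}$ be the
visible $B-L$ asymmetry and $A_{\rm DM}$ the dark baryon asymmetry. With the
sphaleron conversion factor $30/97$ used in Ref.~\cite{IKW}, the observed
densities require
\begin{equation}\label{eq:mdm}
\mDM=\frac{\Omega_{\rm DM}}{\Omega_B}\,\frac{30}{97}\,
\left|\frac{A_{\rm SM}}{A_{\rm DM}}\right|m_N
\simeq1.55\GeV\,\left|\frac{A_{\rm SM}}{A_{\rm DM}}\right|.
\end{equation}

\section{$SU(7)$ Realization}\label{sec:model}

We consider $SU(5)_{\rm GUT}\times SU(7)_{\rm DGUT}$. The visible sector is
that of Ref.~\cite{source}. It includes an adjoint scalar with vacuum
expectation value (VEV) $\langle\Sigma\rangle=v_{24}\,\diag(2,2,2,-3,-3)$, and
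right-handed neutrinos $\ovl N$ with Majorana masses $M_R$ and Yukawa
couplings $y_N$. The dark fermions are
\begin{equation}
\psi^{\alpha\beta\gamma}\,(\mathbf{35})\,,\qquad
\chi_{k\alpha}\,(\ovl{\mathbf 7})\quad(k=1,2)\,,\qquad
\ovl\nu'\,(\mathbf 1)\,.
\end{equation}
The anomaly cancels because the $\mathbf{35}$ has anomaly coefficient $2$. We
embed $U(1)_D$ as
\begin{equation}\label{eq:Q}
Q=\diag(0,0,0,\,1,-1,\,2,-2)\,.
\end{equation}
The first three indices $a,b,c$ carry dark color. We label the other four by
their charges, $i,j\in\{\pm1,\pm2\}$.

Table~\ref{tab:fields} gives the decomposition. Everything in it is
vector-like except $\mathbf 3_{\pm3}+\ovl{\mathbf 3}_{\pm2}$. This is
Eq.~\eqref{eq:light} with
\begin{equation}
(\kappa_L,\kappa_R)=(3,2)\,.
\end{equation}
It remains to show that the required vacuum exists and that all the
vector-like fermions become massive.

\begin{table}[t]
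\centering
\caption{Dark fermions. Subscripts on $q$ and $\ovl q$ are $U(1)_D$ charges.
The light quarks are $q_{\pm3}$ and $\ovl q_{\pm2}$. The approximate global
charges $B'$ and $R$ are defined in Section~\ref{sec:portal}.}
\label{tab:fields}
\medskip
\begin{tabular}{|c|c|l|c|c|}\hline
Name & Component & $SU(3)_D\times U(1)_D$ & $B'$ & $R$\\\hline
$\nu'$ & $\psi^{abc}$ & $\mathbf 1_0$ & $-1$ & $3$\\
$\ovl q_i$ & $\psi^{abi}$ &
 $\ovl{\mathbf 3}_{\pm1}+\ovl{\mathbf 3}_{\pm2}$ & $-1/3$ & $2$\\
$q_{i+j}$ & $\psi^{aij}$ &
 $\mathbf 3_{\pm1}+\mathbf 3_{\pm3}+2\times\mathbf 3_0$ & $1/3$ & $1$\\
 & $\psi^{ijj'}$ & $\mathbf 1_{\pm1}+\mathbf 1_{\pm2}$ & $1$ & $0$\\\hline
 & $\chi_{ka}$ & $2\times\ovl{\mathbf 3}_0$ & $-1/3$ & $-1$\\
 & $\chi_{ki}$ & $2\times(\mathbf 1_{\pm1}+\mathbf 1_{\pm2})$ & $-1$ & $0$\\
\hline
$\ovl\nu'$ & & $\mathbf 1_0$ & $1$ & $-3$\\\hline
\end{tabular}
\end{table}

\subsection{Vacuum and Mass Spectrum}\label{sec:vacuum}

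The dark scalars are a Hermitian adjoint $\Xi$, two antisymmetric tensors
$A_r^{\alpha\beta}$ ($\mathbf{21}$, $r=1,2$), a symmetric tensor
$S^{\alpha\beta}$ ($\mathbf{28}$), a four-form
$\Omega^{\alpha\beta\gamma\delta}$ ($\ovl{\mathbf{35}}$), and a traceless
tensor $\Phi^{[\alpha\beta]}{}_\gamma$ ($\mathbf{140}$). Let $W_r$ be the plane
of the indices $\pm r$, and let $W=W_1\oplus W_2$. Let $\omega_r$ be the
antisymmetric matrix whose only independent entry is $\omega_r^{r,-r}=1$. In
units of the dark GUT scale $v$, our reference vacuum is
\begin{equation}\label{eq:vev}
\begin{gathered}
\Xi=Q\,,\qquad A_r=\omega_r\,,\qquad \Omega=\omega_1\wedge\omega_2\,,\qquad
S=Q(\omega_1+\omega_2)\,,\\
\Phi_+\equiv\Phi^{2,-1}{}_{1}=1\,,\qquad
\Phi_-\equiv\Phi^{-2,1}{}_{-1}=1\,.
\end{gathered}
\end{equation}

An element of $SU(7)$ that fixes $\Xi$ is a $U(3)$ matrix together with four
phases $\theta_i$. Fixing $A_r$ requires $\theta_{-r}=-\theta_r$, and fixing
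$\Phi_\pm$ requires $\theta_2=2\theta_1$. The unbroken group is therefore
exactly $H=SU(3)_D\times U(1)_D$.

We now show that this breaking needs no relation among the couplings. Take
$V_0=\sum_I\lambda_I|F_I|^2$ with arbitrary $\lambda_I>0$, where $F_I$ runs
over the following tensors (we set $v=1$):
\begin{subequations}\label{eq:F}
\begin{align}
&A_r\wedge A_r\,,\qquad \tr A_rA_r^\dagger-2\,,\qquad A_1^\dagger A_2\,,\qquad
 \Omega-A_1\wedge A_2\,,\label{eq:F1}\\
&\Xi A_r+A_r\Xi^T\,,\qquad
 \Xi^{[\alpha}{}_\rho\,\Omega^{\beta\gamma\delta\zeta]}\,,\qquad
 \Xi^2-A_1A_1^\dagger-4A_2A_2^\dagger\,,\label{eq:F2}\\
&S-[\Xi(A_1+A_2)]_{\rm sym}\,,\label{eq:F3}\\
&\Xi\cdot\Phi\,,\qquad
 \Phi^{\alpha[\beta}{}_\rho\,\Omega^{\gamma\delta\zeta\eta]}\,,\qquad
 \Phi^{\alpha\beta}{}_{[\rho}\,\ovl\Omega_{\gamma\delta\zeta\eta]}\,,
 \label{eq:F4}\\
&\tfrac12\Phi^{\alpha\beta}{}_\gamma\,\ovl\Phi_{\alpha\beta}{}^\delta
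 -(A_1A_1^\dagger)^\delta{}_\gamma\,,\qquad
 \Phi^{\alpha\gamma}{}_\delta\,\Phi^{\beta\delta}{}_\gamma
 -\tfrac12(\Xi A_2)^{\alpha\beta}\,.\label{eq:F5}
\end{align}
\end{subequations}
Here $\Xi\cdot\Phi$ is the action of $\Xi$ as a generator. For each multiplet
$\varphi$ we also include $|\varphi|^2-|\langle\varphi\rangle|^2$, which makes
the quartic part positive definite. Every $F_I$ is at most quadratic and
vanishes at Eq.~\eqref{eq:vev}. Thus $V_0$ is renormalizable and
Eq.~\eqref{eq:vev} is a global minimum. We solve $F_I=0$ in three steps, and
check at each step that the linearized equations allow only gauge directions.

First, Eq.~\eqref{eq:F1} says that the $A_r$ are unit two-forms of two
orthogonal planes, and it determines $\Omega$. These configurations form one
orbit with stabilizer $SU(3)\times SU(2)^2$, of dimension $48-14=34$. At linear
order, $\delta A_r\wedge\omega_r=0$ removes the components of $\delta A_r$ in
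$\Lambda^2W_r^\perp$, and the trace condition removes the norm. The condition
on $A_1^\dagger A_2$ equates the $W_1\wedge W_2$ components of $\delta A_1$ and
$\delta A_2$, up to a linear isomorphism. What remains is two phases, $24$ real
components with one color index, and $8$ in $W_1\wedge W_2$. These are the
$34$ gauge directions.

Second, we fix $A_r$ and $\Omega$. The first two conditions in
Eq.~\eqref{eq:F2} are then linear in $\Xi$. They say that $\Xi$ vanishes on
the color indices and is a traceless block $\vec x_r\cdot\vec\sigma$ on each
$W_r$. The third condition gives $|\vec x_r|^2=r^2$. This product of two
spheres is one orbit of $SU(2)^2$, and the linearized condition leaves only its
tangent directions. Equation~\eqref{eq:F3} then determines $S$.

Third, we also fix $\Xi=Q$. Equation~\eqref{eq:F4} is then linear in $\Phi$.
It says that $\Phi$ is neutral and has all its indices in $W$. The only such
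components are $\Phi_\pm$. Equation~\eqref{eq:F5} becomes
\begin{equation}
|\Phi_+|^2=|\Phi_-|^2=\Phi_+\Phi_-=1\,.
\end{equation}
The solution is the circle $\Phi_\pm=e^{\pm i(\theta_2-2\theta_1)}$, which is
an orbit of the remaining gauge group. The linearized equations again leave
only its tangent.

It follows that $V_0$ vanishes on a single gauge orbit, and that its Hessian is
positive on the normal space. Now add any sufficiently small $SU(7)$-invariant
renormalizable potential. The global minimum stays near the orbit, because the
quartic part is positive definite. The implicit function theorem gives a unique
minimum near Eq.~\eqref{eq:vev} on the normal slice. The slice is invariant
under $H$, so uniqueness implies that $H$ fixes this minimum. The stabilizer of
a nearby point on the slice is contained in $H$, so it equals $H$. Hence the
breaking pattern holds on an open set in the space of \emph{all} renormalizable
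potentials, and every physical scalar has a mass of order $v$. The particular
form of $V_0$ serves only to show that this set is not empty.

The Yukawa interactions are
\begin{equation}\label{eq:yuk}
\begin{split}
-\mathcal L={}&Y_\Phi\,\varepsilon_{\alpha_1\cdots\alpha_7}
\psi^{\alpha_1\alpha_2\alpha_3}\psi^{\alpha_4\alpha_5\beta}
\Phi^{\alpha_6\alpha_7}{}_\beta
+Y_{kr}\,\ovl A_{r\,\alpha\beta}\,\psi^{\alpha\beta\gamma}\chi_{k\gamma}\\
&+\tfrac12\chi_{k\alpha}\chi_{l\beta}
\big(y_{kl}S^{\alpha\beta}+y'_r\varepsilon_{kl}A_r^{\alpha\beta}\big)
+Y_\nu\,\varepsilon_{\alpha_1\cdots\alpha_7}
\psi^{\alpha_1\alpha_2\alpha_3}\Omega^{\alpha_4\cdots\alpha_7}\ovl\nu'+\hc\,,
\end{split}
\end{equation}
with $y_{kl}$ symmetric. We absorb combinatorial factors into the couplings.

In the first term, $\Phi_+$ multiplies
$\varepsilon_{abc}\psi^{ab1}\psi^{c,-2,1}\sim\ovl q_1q_{-1}$. This monomial
arises twice, since either field can carry the index $\beta=1$. The two index
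orderings differ by an even permutation, so the contributions add. In the same
way $\Phi_-$ multiplies $\ovl q_{-1}q_1$. The quarks of charge $\pm1$ thus have
mass $M_1=Y_\Phi v$.

The second term pairs the neutral quarks $\psi^{a,r,-r}$ with $\chi_{ka}$, with
mass matrix $Y_{kr}v$. The last term gives the Dirac mass $M_\nu=Y_\nu v$ to
$(\nu',\ovl\nu')$. For the leptons of charge $\pm s$ ($s=1,2$), put $r=3-s$.
The mass matrix between $(\psi^{r,-r,s},\chi_{1,-s},\chi_{2,-s})$ and
$(\psi^{r,-r,-s},\chi_{1,s},\chi_{2,s})$ is
\begin{equation}
\mathcal M_s=v\begin{pmatrix}
0&Y_{1r}&Y_{2r}\\
Y_{1r}&sy_{11}&sy_{12}-y'_s\\
Y_{2r}&sy_{12}+y'_s&sy_{22}
\end{pmatrix},
\end{equation}
and its determinant is
\begin{equation}
\det\mathcal M_s=-sv^3\big(y_{22}Y_{1r}^2-2y_{12}Y_{1r}Y_{2r}
+y_{11}Y_{2r}^2\big)\,.
\end{equation}

All these determinants are nonzero for generic couplings, and they stay
nonzero near Eq.~\eqref{eq:vev}. Of the $50$ Weyl fermions, $38$ are therefore
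massive. The other $12$ are the quarks of Eq.~\eqref{eq:light}, which $H$ keeps
massless. In particular, there is no light dark lepton into which DM could
decay.

\subsection{Tiny Kinetic Mixing}

Renormalizable kinetic mixing is impossible between two simple groups.
Following Ref.~\cite{source}, we obtain it from
\begin{equation}
\mathcal L=\frac{c}{\MPl^2}\,\tr(F_{G\,\mu\nu}\Sigma)\,\tr(F_D^{\mu\nu}\Xi)\,,
\end{equation}
where $\MPl=2.4\times10^{18}\GeV$. The normalized generators are
$\sqrt{3/5}\,Y$ and $Q/\sqrt{20}$. Their traces with the VEVs are
$-\sqrt{15}\,v_{24}$ and $\sqrt5\,v$. Defining the mixing by
$(\epsilon/2)F_{\mu\nu}F'^{\mu\nu}$, we find
\begin{equation}\label{eq:eps}
|\epsilon|=\frac{10\sqrt3\,c\cos\theta_W\,v_{24}v}{\MPl^2}
\simeq5\times10^{-10}\left(\frac{c}{0.1}\right)
\left(\frac{v_{24}}{2\times10^{16}\GeV}\right)
\left(\frac{v}{10^{11}\GeV}\right),
\end{equation}
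up to mild running.

\subsection{$B-L$ Portal Operator}\label{sec:portal}

The portal requires a dark baryon number $B'$, and this cannot be an exact
symmetry of the broken theory. Suppose that it were. Its generator would be a
gauge generator plus one that commutes with $SU(7)$. The gauge part has no
anomaly, so the $B'\,SU(3)_D^2$ and $B'\,U(1)_D^2$ anomalies would be
proportional. Fermions with $B'$-invariant masses contribute to neither. The
light quarks, however, give zero for the first and
$2(\kappa_L^2-\kappa_R^2)=10$ for the second. The same obstruction holds for
any simple group. The violation of $B'$ must therefore be controlled in some
other way.

Let $K$ be the number of upper minus lower color indices of a field. All the
VEVs have $K=0$. Define
\begin{equation}
B'=F-\tfrac23K\,,\qquad R=K\,,
\end{equation}
where $F=1$ for $\psi$, $F=-1$ for $\chi_k$, and $F=0$ for the bosons. We
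assign $(B',R)=(1,-3)$ to $\ovl\nu'$. The gauge interactions and $V_0$ contain
no $\varepsilon$ tensor, so they conserve both charges. In Eq.~\eqref{eq:yuk},
only the $\chi\chi$ term violates $B'$, and only the $Y_\Phi$ term violates
$R$, by three units.

We take $Y_\Phi$ to be small. We take any other term with $R=3n$, such as a
scalar coupling containing $\varepsilon$ tensors, to be of order
$Y_\Phi^{|n|}$ or smaller. This choice is stable in perturbation theory. The
two sectors are connected by
\begin{equation}
\mathcal L=y_\nu\,L_\tau H\,\ovl\nu'+\hc\,,
\end{equation}
which extends $B'$ to the SM as $B-L$, and $R$ as $-3(B-L)$. The soft breaking
of $B-L$ by $M_R$ is assumed to involve only the $\ovl N$. For illustration we
use
\begin{equation}\label{eq:bench}
v=10^{11}\GeV\,,\qquad Y_\Phi=10^{-4}\,,\qquad Y_\nu=3\times10^{-3}\,,\qquad
y_\nu=0.1\,,
\end{equation}
with the other Yukawa couplings and the $\lambda_I$ of order one. Then
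$M_1=10^7\GeV$ and $M_\nu=3\times10^8\GeV$.

At $M_\nu\lesssim T\ll v$, the dark fermions in the plasma are $q_{\pm1}$,
$q_{\pm3}$, $\ovl q_{\pm1}$, $\ovl q_{\pm2}$, $\nu'$ and $\ovl\nu'$. The gauge
boson $X_i$ turns a color index into the index $i$. It therefore connects
$\nu'$ to $\ovl q_i$, and $\ovl q_j$ to $q_{i+j}$. Let
$G_i=g_7^2/2M_{X_i}^2$. Integrating out these bosons and making a Fierz
rearrangement gives, up to field phases,
\begin{equation}\label{eq:portal}
\mathcal L_{\rm portal}=2\sum_{\{i,j\},\ j\ne\pm i}(G_i+G_j)\,
\varepsilon_{abc}\,(\nu'q^a_{i+j})
(\ovl q_i^{\dagger b}\,\ovl q_j^{\dagger c})+\hc
\end{equation}
The $X_i$ and $X_j$ exchanges add, because the two exchanges of indices produce
the same pair of $\psi$ components. This operator conserves $B-L$ and $R$. It
needs no mediator beyond the gauge bosons.

The wrong-sign operators obey a selection rule: \emph{every gauge-invariant
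operator that has at most four of these fermions and violates $B-L$ also
violates $R$.} To see this, note that $\nu'$, $\ovl\nu'$ and the combination
$LH$ all have $R=-3(B-L)$.
\begin{itemize}
\item With no quarks, the statement follows at once. Four quarks in a color
singlet have $B'=0$.
\item Two quarks in a singlet have $B'=0$ and $|R|\le3$. The two neutral
fermions must then carry $|B-L|=2$ and $|R|=6$, so the total $R$ is nonzero.
\item Three quarks with $B'=1$ consist of $m$ fields $q$ and $3-m$ fields
$\ovl q^\dagger$, and have $R=3m-6$. A violating operator adds a neutral
fermion with $R=-3$. The total vanishes only for $qqq$. But every $q$ in the
plasma has odd $U(1)_D$ charge, so $qqq$ is never neutral.
\end{itemize}
Four-fermion washout rates are therefore smaller than the portal rate by a
factor of about $Y_\Phi^2$.

We next estimate when the portal is active. Set $G_i=G$, with
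$M_{X_i}=M_X\simeq v$. Equation~\eqref{eq:portal} then contains $24$ monomials
with coefficient $C=4G$. Each has three scattering channels, whose squared
amplitudes sum to $\frac53C^2s^2$ after angular averaging. With Boltzmann
statistics the reaction density is
\begin{equation}
\gamma=24\,\frac{T}{64\pi^4}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,
\frac{5C^2s^2}{24\pi}=\frac{960}{\pi^5}\,G^2T^8\,.
\end{equation}
The $24$ quark fields carry a $B'$ density $\frac49\mu_0T^2$ at chemical
potential $\mu_0$. Including the conjugate reactions, the relaxation rate is
$\Gamma=9\gamma/2T^3\simeq14\,G^2T^5$. We use $g_*\simeq170$ and
$g_7^2\simeq0.38$, the value found in Section~\ref{sec:pheno}. The rate drops
below the Hubble rate $\mathcal H$ at
\begin{equation}
T_*\simeq7\times10^8\GeV\left(\frac{M_X}{10^{11}\GeV}\right)^{4/3}.
\end{equation}

There are three other sources of washout. The first is the inverse decay of
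states with mass of order $v$. For a width $10^{-2}v$, it gives
$\Gamma/\mathcal H\sim10^5z^{7/2}e^{-z}$ with $z=v/T$, so it stops near
$T_w\simeq v/25=4\times10^9\GeV$. The second is the set of six-fermion
operators. By dimensional analysis they give
$\Gamma/\mathcal H\sim(T/v)^9\MPl/v$, which is negligible below $T_w$.

The third is a Majorana mass $\delta m$ for $\nu'$ or $\ovl\nu'$. It has
$|R|=6$ and is absent at tree level, so dark loops give
$\delta m\lesssim Y_\Phi^2v/16\pi^2\simeq6\GeV$. The $\ovl N$ contribute about
$(y_\nu y_N/16\pi^2)^2M_R$, which is no larger for $M_R\lesssim10^{11}\GeV$.
The resulting rate is at most about $\delta m^2/\Gamma_\nu$, with
$\Gamma_\nu\simeq y_\nu^2M_\nu/16\pi$. It is harmless if
$\delta m\ll[\Gamma_\nu\mathcal H(M_\nu)]^{1/2}\simeq100\GeV$, which holds.

The asymmetry is thus shared without washout if leptogenesis~\cite{FY} ends
between $T_*$ and $T_w$. This corresponds to a lightest $M_R$ near
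$10^{10}\GeV$~\cite{BDP}. We assume that $SU(7)$ is not restored after
inflation, so that no monopoles form.

We now compute the shared fraction. Equilibrium of Eq.~\eqref{eq:portal} makes
the chemical potential of $\psi^{\alpha\beta\gamma}$ a sum
$\mu_\alpha+\mu_\beta+\mu_\gamma$, with a common value $\mu_c$ for the colors.
The masses $M_1$ and the $SU(3)_D$ sphalerons impose
\begin{equation}
3\mu_c+\mu_{\pm2}+2\mu_{\mp1}=0\,,\qquad 4\mu_c+\textstyle\sum_i\mu_i=0\,.
\end{equation}
The solution is $\mu_c=-\mu_0/3$ and $\mu_i=\mu_0/3+i\mu_Q$, and $U(1)_D$
neutrality sets $\mu_Q=0$. In units of $T^2/6$, the quarks carry
$B'=\frac83\mu_0$, and $(\nu',\ovl\nu')$ carry $2\mu_0$.

Near $T_*$ we take the SM sphalerons and the Yukawa interactions of the second
and third generations to be in equilibrium. The strange Yukawa interaction is
marginal there~\cite{Domcke}, which limits the precision of our numbers. Let
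$\mu_q$, $\ell_\alpha$ and $h$ be the chemical potentials of the quark
doublets, the lepton doublets and the Higgs doublet. With
$\Delta_\alpha=B/3-L_\alpha$, the standard conditions~\cite{NNRR} are
\begin{equation}
\begin{gathered}
9\mu_q+\ell_e+\ell_\mu+\ell_\tau=0\,,\qquad
10h=-6\mu_q+\ell_e+2\ell_\mu+2\ell_\tau\,,\\
\Delta_e=4\mu_q-2\ell_e\,,\qquad
\Delta_{\mu,\tau}=4\mu_q-3\ell_{\mu,\tau}+h\,.
\end{gathered}
\end{equation}
The coupling $y_\nu$ then gives
\begin{equation}
\mu_0=-(\ell_\tau+h)=\frac{9\Delta_e+32\Delta_\mu+211\Delta_\tau}{537}\,.
\end{equation}
The conserved charges are $\Delta^0_{e,\mu}=\Delta_{e,\mu}$ and
$\Delta_\tau^0=\Delta_\tau+\frac{14}3\mu_0$.

After decoupling, $\nu'$ decays to $LH$. The quarks of mass $M_1<M_\nu$ decay
to three light quarks, for example through the $X_1$-exchange operator with
fields $\ovl q_2^\dagger q_3q_{-1}^\dagger\ovl q_{-2}$. Their width is about
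$G^2M_1^5/192\pi^3$, so they decay near $T\sim60\GeV$. Annihilation has by then
reduced their share of the energy density to about $10^{-3}$. The final
asymmetries are
\begin{equation}\label{eq:ratio}
A_{\rm DM}=\frac83\mu_0
=\frac{8\,(9\Delta_e^0+32\Delta_\mu^0+211\Delta_\tau^0)}{4565}\,,\qquad
A_{\rm SM}=\sum_\alpha\Delta_\alpha^0-A_{\rm DM}\,.
\end{equation}
A dependence of ADM on the lepton flavor asymmetries was noted, in a different
model, in Ref.~\cite{Agrawal}.

\subsection{Dark Matter Phenomenology}\label{sec:pheno}

Suppose that leptogenesis produces only $e$ and $\mu$ asymmetries, of the same
sign. Equations~\eqref{eq:mdm} and \eqref{eq:ratio} then give $\mDM$ between
$26\GeV$ (only $\mu$) and $97\GeV$ (only $e$). We take
$\Delta_e^0=\Delta_\mu^0$ as a benchmark, for which $\mDM\simeq42\GeV$. The
dark dynamical scale is then $\Lambda'\simeq14\GeV$.

Unification now determines $e_D$. At one loop,
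\begin{align}
\alpha_7^{-1}(M_X)&=\frac1{2\pi}\left[\frac{29}3\ln\frac{M_1}{\Lambda'}
+\frac{25}3\ln\frac{M_X}{M_1}\right]\simeq33\,,\\
\frac{4\pi}{e_D^2}&=20\,\alpha_7^{-1}(M_X)+\frac1{2\pi}
\left[52\ln\frac{M_X}{\mDM}+8\ln\frac{M_X}{M_1}\right]\simeq850\,.
\end{align}
Thus $e_D\simeq0.12$, and it depends only logarithmically on the heavy scales.
Equation~\eqref{eq:masses} gives
\begin{equation}\label{eq:pred}
m_{\gamma'}\simeq0.012\,\mDM\,,\qquad m_{\pi'}\simeq0.07\,\mDM\,.
\end{equation}
We expect errors of a few tens of percent from the rescaling of QCD and from
thresholds. At the benchmark, $m_{\gamma'}\simeq0.5\GeV$ and
$m_{\pi'}\simeq3\GeV$.

The ordering $m_{\gamma'}<m_{\pi'}$, which is imposed in Ref.~\cite{IKW}, is a
consequence of the embedding here. The stable pions annihilate into dark
photons. The formulas of Ref.~\cite{IKW} give
$\langle\sigma v\rangle\gtrsim10^{-22}\,{\rm cm^3/s}$, so the relic pions form a
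negligible fraction of DM and satisfy the bound on late annihilation quoted
there.

DM scatters on protons through dark photon exchange. With vector charges
$\pm5/2$ and reduced mass $\mu_p$, the cross section is
\begin{equation}
\sigma_p=\frac{25\,\alpha\,\epsilon^2\mu_p^2}{e_D^2f'^4}\,.
\end{equation}
For xenon at the benchmark, the equivalent cross section per nucleon is
\begin{equation}
\frac{Z^2}{A^2}\,\sigma_p\simeq2.4\times10^{-48}\,{\rm cm^2}
\left(\frac{\epsilon}{10^{-9}}\right)^2.
\end{equation}
The LZ limit is $2.2\times10^{-48}\,{\rm cm^2}$ at $40\GeV$~\cite{LZ}.

The dark photons must also decay early enough. The $e^+e^-$ and $\mu^+\mu^-$
modes alone give a lifetime below
$3\times10^{-4}\,{\rm s}\,(10^{-9}/\epsilon)^2$. We require it to be below
$10^{-2}$~s, so that the decays precede neutrino decoupling. The entropy they
release dilutes both asymmetries equally. The two conditions leave
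\begin{equation}
2\times10^{-10}\lesssim|\epsilon|\lesssim10^{-9}\,,
\end{equation}
which contains the value in Eq.~\eqref{eq:eps}. An improvement of direct
detection by a factor of about $30$ would test this whole interval.

Published supernova limits lose sensitivity at dark photon masses of a few
hundred MeV~\cite{SN}, below the benchmark value. We have not recomputed them.
They do matter for other flavor choices. Three equal $\Delta_\alpha^0$ give
$\mDM\simeq9\GeV$ and $m_{\gamma'}\simeq0.1\GeV$, and we do not claim that this
case is viable.

The longevity of DM follows from the charges. An operator made of light quarks
has charge $3n_L+2n_R$, where $n_L$ and $n_R$ count the net numbers of
charge-$3$ and charge-$2$ fields. If the operator is fermionic, $n_L+n_R$ is
odd. The smallest neutral solution is $(n_L,n_R)=\pm(2,-3)$, which needs five
quarks. The leading decay operator is therefore $(\text{five quarks})LH$, of
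dimension ten. Its coefficient is about
$y_\nu G^2/(M_1M_\nu)\sim10^{-62}\GeV^{-6}$, and dimensional analysis gives a
lifetime above $10^{70}$~s.

Six-quark operators allow DM to oscillate into its antiparticle~\cite{osc}.
Scaling the QCD matrix elements~\cite{Rinaldi} gives an oscillation frequency
of at most about $10^{-3}\mDM^6/v^5\sim10^{-48}\GeV$. This is six orders of
magnitude below the present Hubble rate.

\subsection{Remarks}

The spectrum of Section~\ref{sec:vacuum} requires no global symmetry and no
small coupling. The cosmology does require assumptions: the small couplings in
Eq.~\eqref{eq:bench}, the approximate $B-L$ and $R$ symmetries, and the flavor
structure of the portal. Planck-suppressed operators must also respect these
symmetries. Each small parameter is protected by a symmetry, and none is a
difference of large numbers.

As in Ref.~\cite{source}, we do not explain the overall scale $v$, its
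separation from $v_{24}$, or the electroweak scale. Nor do we explain why
$\Lambda'$ is within two orders of magnitude of the QCD scale. The formation of
dark nuclei is left for future study.

The dark gauge coupling remains asymptotically free. The Dynkin indices of
$\mathbf{21}$, $\mathbf{28}$, $\mathbf{35}$ and $\mathbf{140}$ are $5/2$,
$9/2$, $5$ and $55/2$, so the one-loop coefficient is
$-\frac{77}3+4+14+\frac76=-\frac{13}2$. We have not studied the running of the
scalar couplings.

Orthogonal groups can also contain Eq.~\eqref{eq:light}. The $\mathbf{16}$ of
$SO(10)$ does so with $Q=2\kappa_LT_{3L}+2\kappa_RT_{3R}$. In that case a gauge
transformation exchanges quarks with antiquarks, which places operators of
opposite $B'$ in the same invariant. We have not constructed a portal for it.

\section{Uniqueness of the Embedding}\label{sec:unique}

In this section, we consider $SU(N)$ with $N\le7$ and an anomaly-free set of
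fermions in antisymmetric tensors. We let the fundamental representation
contain one color triplet and $N-3$ singlets, with arbitrary real $U(1)_D$
charges. We show that if the chiral content is Eq.~\eqref{eq:light}, then
$N=7$, the fermions are $\mathbf{35}+2\times\ovl{\mathbf 7}$, and $Q$ is
proportional to Eq.~\eqref{eq:Q}. The statement holds up to conjugation and the
addition of real representations.

For $N\le4$ there is no complex anomaly-free set of this kind. For $N=5,6$,
every such set is a multiple of the restriction of
$\mathbf{21}+3\times\ovl{\mathbf 7}$, up to real representations. It therefore
suffices to treat $N=7$ and allow some singlet charges to vanish. Let $c_k$ be
the net number of rank-$k$ tensors, $k=1,2,3$. Anomaly cancellation requires
$c_1+3c_2+2c_3=0$.

Let $t$ be the charge of the triplet and $w_1,\dots,w_4$ those of the singlets.
Take a Cartan element $x$ with eigenvalues $(h_a+t,\,w_i)$, where
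$\sum_ah_a=0$, and let $p_n=\tr_{\mathbf 7}x^n$. Expanding the characters of
the exterior powers gives
\begin{equation}
\tr_{\mathbf{21}}x^5=-9p_5+10p_2p_3\,,\qquad
\tr_{\mathbf{35}}x^5=-10p_5+10p_2p_3\,.
\end{equation}
The trace of $x^5$ over all the fermions is therefore
\begin{equation}
(c_2+c_3)(10p_2p_3-12p_5)=-60(c_2+c_3)\,e_5(x)\,,
\end{equation}
where $e_5$ is the fifth elementary symmetric polynomial. Vector-like pairs
cancel in this trace, and the quarks of Eq.~\eqref{eq:light} give
$60(\kappa_L^2-\kappa_R^2)h_1h_2h_3$.

Let $\sigma_n$ and $s_n$ be the elementary symmetric polynomials of the $h_a$
and the $w_i$. Equating the two expressions, we obtain
\begin{equation}
(c_2+c_3)\big[(\sigma_3+t\sigma_2+t^3)s_2+(\sigma_2+3t^2)s_3+3ts_4\big]
=-(\kappa_L^2-\kappa_R^2)\,\sigma_3
\end{equation}
for all $h_a$. The coefficient of $\sigma_3$ shows that $(c_2+c_3)s_2\ne0$. The
coefficient of $\sigma_2$ gives $s_3=-ts_2$. If $t\ne0$, the constant term then
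gives $s_4=\frac23t^2s_2$. Newton's inequality for four real numbers,
$s_3^2\ge\frac83s_2s_4$, would become $t^2s_2^2\ge\frac{16}9t^2s_2^2$, which is
false. Hence $t=0$ and $s_1=s_3=0$. The singlet charges are thus
$(\pm m,\pm n)$, with $0\le m\le n$.

We finally count the triplets. Give a triplet of charge $u$ the weight $z^u$,
and an antitriplet of charge $-u$ the weight $-z^u$. Write
$[u]=z^u+z^{-u}-2$. The $[u]$ with $u>0$ are linearly independent, and
$[0]=0$. Using the anomaly condition, the total weight is
\begin{equation}
\xi\,\big([m]+[n]\big)+\eta\,\big([n+m]+[n-m]\big)\,,\qquad
\xi=c_2-c_3\,,\quad\eta=c_3\,.
\end{equation}
It must equal $\pm([\kappa_L]-[\kappa_R])$. There are four cases.
\begin{itemize}
\item For $m=0$, the weight is $(\xi+2\eta)[n]$, which has only one term.
\item For $m=n$, it is $2\xi[m]+\eta[2m]$, and the first coefficient is even.
\item For $0<m<n$ with $n\ne2m$, the four terms are independent. Their
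coefficients come in equal pairs, so they cannot be $(1,-1,0,0)$ in any order.
\item For $n=2m>0$, it is $(\xi+\eta)[m]+\xi[2m]+\eta[3m]$. If $\xi=0$ or
$\eta=0$, the remaining coefficients are equal. The only solution is therefore
$\eta=-\xi=\pm1$.
\end{itemize}
The last case gives $(c_1,c_2,c_3)=\pm(-2,0,1)$ and
$(\kappa_L,\kappa_R)=(3m,2m)$. No singlet charge vanishes, so the solution does
not come from $N=5$ or $6$. This proves the statement.

\section{Conclusion}\label{sec:concl}

Composite ADM needs light dark quarks, a light dark photon with a tiny kinetic
mixing, and an interaction that shares the asymmetry. We have obtained all of
them from one chiral $SU(7)$ theory.

On an open set of couplings, the only dark fields that survive the breaking are
the gauge bosons of $SU(3)_D\times U(1)_D$ and two flavors of chiral quarks.
The mass splittings that had to be tuned in the $SU(4)$ completion do not
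occur. Within the class studied in Section~\ref{sec:unique}, the fermion
content and the charge ratio $3:2$ are unique.

The heavy gauge bosons transfer the $B-L$ asymmetry. Anomalies force the
violation of dark baryon number, but a selection rule keeps the violation out
of equilibrium. Unification fixes the ratios of the dark photon and dark pion
masses to the DM mass. For the flavor structure we considered, DM has a mass of
a few tens of GeV, and the benchmark can be tested by the next generation of
direct detection experiments.

\begin{thebibliography}{99}
\bibitem{KLZ} D.~E.~Kaplan, M.~A.~Luty and K.~M.~Zurek, arXiv:0901.4117.
\bibitem{reviews} K.~Petraki and R.~R.~Volkas, arXiv:1305.4939;
K.~M.~Zurek, arXiv:1308.0338.
\bibitem{Blennow} M.~Blennow, E.~Fernandez-Martinez, O.~Mena, J.~Redondo and
P.~Serra, arXiv:1203.5803.
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B \textbf{166} (1986) 196.
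\bibitem{IKKN} M.~Ibe, A.~Kamada, S.~Kobayashi and W.~Nakano,
arXiv:1805.06876.
\bibitem{source} M.~Ibe, A.~Kamada, S.~Kobayashi, T.~Kuwahara and W.~Nakano,
JHEP \textbf{03} (2019) 173, arXiv:1811.10232.
\bibitem{mirror} M.~Ibe, A.~Kamada, S.~Kobayashi, T.~Kuwahara and W.~Nakano,
arXiv:1907.03404.
\bibitem{HN} K.~Harigaya and Y.~Nomura, arXiv:1603.03430.
\bibitem{chiral} R.~T.~Co, K.~Harigaya and Y.~Nomura, arXiv:1610.03848;
R.~Contino, A.~Podo and F.~Revello, arXiv:2008.10607.
\bibitem{IKW} M.~Ibe, S.~Kobayashi and K.~Watanabe, arXiv:2105.07642.
\bibitem{multi} S.~Das, A.~Kamada, T.~Kuwahara, K.~Murase and D.~Song,
arXiv:2412.15641.
\bibitem{MZ} C.~Murgui and K.~M.~Zurek, arXiv:2112.08374.
\bibitem{Chung} Y.~Chung, arXiv:2411.16860 and arXiv:2610.12040.
\bibitem{KYY} A.~Kamada, M.~Yamada and T.~T.~Yanagida, arXiv:1908.00207.
\bibitem{Georgi} H.~Georgi, Nucl.\ Phys.\ B \textbf{156} (1979) 126.
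\bibitem{dGH} A.~de~Gouv\^ea and D.~Hern\'andez, arXiv:1507.00916.
\bibitem{Fonseca} R.~M.~Fonseca, arXiv:1504.03695.
\bibitem{DGMLY} T.~Das, G.~S.~Guralnik, V.~S.~Mathur, F.~E.~Low and
J.~E.~Young, Phys.\ Rev.\ Lett.\ \textbf{18} (1967) 759.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B \textbf{174} (1986)
45.
\bibitem{BDP} W.~Buchm\"uller, P.~Di~Bari and M.~Pl\"umacher,
arXiv:hep-ph/0401240.
\bibitem{Domcke} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada,
arXiv:2011.09347.
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker,
arXiv:hep-ph/0601084.
\bibitem{Agrawal} P.~Agrawal, C.~Kilic, S.~Swaminathan and C.~Trendafilova,
arXiv:1608.04745.
\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.
\bibitem{SN} A.~Sung, H.~Tu and M.-R.~Wu, arXiv:1903.07923;
A.~Caputo, J.~Park and S.~Yun, arXiv:2511.15785;
Z.~Wang and Y.~Zhang, arXiv:2610.35379.
\bibitem{osc} M.~Ibe, S.~Kobayashi, R.~Nagai and W.~Nakano, arXiv:1907.11464.
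\bibitem{Rinaldi} E.~Rinaldi \textit{et al.}, arXiv:1809.00246.
\end{thebibliography}

\end{document}
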